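\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}

\title{Which Exponential Densities on Unitary Orbits Can Be Sampled?\\
Hardness beyond the Harish-Chandra--Itzykson--Zuber Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Harish-Chandra--Itzykson--Zuber (HCIZ) density $e^{\Tr(YU\Lambda U^*)}$ on $\U(n)$ is normalized by a determinant and can be sampled efficiently. We study how far this tractability extends, and prove three results.

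1) A dichotomy: among all tensor representations of the projective unitary group, the adjoint representation is, up to trivial summands, the only one whose orbits admit an efficient sampler for exponential densities, unless $\mathsf{NP}=\mathsf{RP}$.

2) Sampling can be hard even when optimization is easy. Let the exponent be a sum of three HCIZ terms in which all six matrices are diagonal. The mode is then the solution of an assignment problem, and the corresponding sum over permutations is a permanent. Yet both sampling and approximate integration over $\U(n)$ are $\mathsf{NP}$-hard. With an unbounded number of diagonal terms this holds for polynomially bounded coefficients.

3) With two non-commuting terms, the large-$N$ free energy is not computable. For one term it is given by Matytsin's variational formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\mu$ for the Haar probability measure on $\U(n)$. For Hermitian $n\times n$ matrices $Y_1,\dots,Y_r$ and $\Lambda_1,\dots,\Lambda_r$, put
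\begin{equation}\label{eq:H}
H(U)=\sum_{l=1}^r\Tr(Y_lU\Lambda_lU^*),\qquad Z=\int_{\U(n)}e^{H}\,d\mu .
\end{equation}
When $r=1$, $e^H$ is the HCIZ density, and $Z$ has a determinantal formula \cite{HC,IZ}. Leake, McSwiggen and Vishnoi showed that this case is also tractable for sampling.

\begin{theorem}[Sampling from HCIZ densities \cite{LMV}]\label{thm:LMV}
For $r=1$, the law of $U\Lambda_1U^*$ under $e^Hd\mu/Z$ can be sampled to total variation error $\xi$ with a number of arithmetic operations polynomial in the input length and $\log\frac1\xi$.
\end{theorem}

\noindent
Unitary orbits are not convex, so this theorem is not a direct instance of log-concave sampling. It raises the hope that symmetry can replace convexity in general. The natural setting for that hope is the following.

\begin{problem}[Sampling from orbits of a representation]\label{prob}
Let $\U(n)$ act orthogonally on a real vector space $V$. Given $X,Y\in V$, let $H(U)=\langle Y,U\cdot X\rangle$ and $Z=\int e^Hd\mu$. Approximate $\log Z$, and sample $U\cdot X$ with $U\sim e^Hd\mu/Z$.
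\end{problem}

\noindent
The Hamiltonian \eqref{eq:H} is the case where $V$ consists of $r$-tuples of Hermitian matrices.

\paragraph{Physics and random matrix theory.}
A coupling of two matrices leads to \eqref{eq:H} with $r=1$. Couplings of non-Hermitian matrices, or of tuples of matrices, lead to $r\ge2$. For $r=1$, the large-$N$ free energy solves a variational problem predicted by Matytsin \cite{Mat} and established by Guionnet and Zeitouni \cite{GZ}. Maillard and Mourrat \cite{MM} compute it numerically. One would like a counterpart for several terms.

\paragraph{Statistics and maximum entropy distributions.}
Densities proportional to $\exp(\sum_j u_j^*A_ju_j)$, where the $u_j$ are the columns of $U$, are generalized Bingham densities. When the $A_j$ commute, the exponent takes the form $\sum_{i,j}c_{ij}|U_{ij}|^2$. More generally, the densities of Problem \ref{prob} are the maximum entropy distributions on orbits. The algorithms of Leake and Vishnoi \cite{LV} compute these from an oracle for $Z$, which is available for adjoint orbits.

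\paragraph{Optimization over orbits.}
Several optimization problems on matrix manifolds are known to be $\mathsf{NP}$-hard. They include tensor norms \cite{Gur,HL}, quadratic optimization over $\U(n)$ \cite{LW} and over Grassmannians \cite{LLY}, and maximizing $\Tr(AOBO^\top)$ over the orthogonal group for nonsymmetric $A,B$ \cite{NOT}. The last is the closest earlier result to ours. Hardness of optimization transfers to sampling at low temperature. It gives no information about commuting terms, where optimization is easy.

\paragraph{Our contributions.}
Our first result classifies Problem \ref{prob} for the representations on which scalar matrices act trivially. A \emph{tensor representation} is a fixed finite list of irreducible types, interpreted in each dimension $n$. A \emph{weak sampler} need only approximate a sample to inverse polynomial distance with probability $3/4$. Both are defined in Section \ref{sec:prelim}.

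\begin{theorem}[Main result -- dichotomy]\label{thm:dich}
Fix a tensor representation $V$ of the projective unitary group.
\begin{enumerate}
\item If $V$ is a sum of trivial representations and at most one copy of the adjoint representation, then Theorem \ref{thm:LMV} solves the sampling problem.
\item Otherwise, for every fixed $c$, it is $\mathsf{NP}$-hard to approximate $\log Z$ within $n^c$, and a weak sampler implies $\mathsf{NP}=\mathsf{RP}$. This holds for $X,Y$ with polynomially bounded integer entries.
\end{enumerate}
\end{theorem}

\noindent
The hard instances above are already hard to optimize. One might still expect an orbit to be easy to sample whenever linear functions are easy to maximize on it. Suppose that all matrices in \eqref{eq:H} are diagonal, so that $H(U)=\sum c_{ij}|U_{ij}|^2$. By Birkhoff's theorem, $H$ is maximized at a permutation matrix, which can be found in polynomial time. The sum of $e^H$ over permutation matrices is the permanent of $(e^{c_{ij}})$, which Jerrum, Sinclair and Vigoda \cite{JSV} showed how to approximate. The integral over $\U(n)$ is nevertheless hard.

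\begin{theorem}[Main result -- commuting terms]\label{thm:comm}
In each of the following two cases, it is $\mathsf{NP}$-hard to approximate $\log Z$ within the stated error, and a weak sampler implies $\mathsf{NP}=\mathsf{RP}$.
\begin{enumerate}
\item[(a)] $H$ is given by \eqref{eq:H} with $r=3$ and diagonal integer matrices written in binary. The error is $n^c$, for any fixed $c$.
\item[(b)] $H(U)=n^{10}\sum_{i,j}c_{ij}|U_{ij}|^2$, where $(c_{ij})$ is a $0/1$ matrix with at most three ones in each row and column. The error is $c_0\,n\log n$, for an absolute constant $c_0>0$.
\end{enumerate}
\end{theorem}

\noindent
Part (a) uses the input model of Theorem \ref{thm:LMV}. Part (b) shows that exponentially large coefficients are not the source of the difficulty.

Finally, we consider large-$N$ limits. For Hermitian $s\times s$ matrices $Y_1,Y_2,\Lambda_1,\Lambda_2$ and $N=sm$, let
\[
F_m=\frac1{N^2}\log\int_{\U(N)}\exp\Big(N\sum_{l=1}^2\Tr\big((Y_l\otimes I_m)U(\Lambda_l\otimes I_m)U^*\big)\Big)d\mu(U).
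\]

\begin{theorem}[The two-term free energy is not computable]\label{thm:uncomp}
No algorithm, given $Y_1,Y_2,\Lambda_1,\Lambda_2$ with entries in $\mathbb{Q}(i)$, always outputs a number within distance $1$ of the interval $[\liminf_m F_m,\limsup_m F_m]$.
\end{theorem}

\noindent
Thus there can be no effective analogue of Matytsin's formula for two terms. The proof is a reduction from $\mathsf{MIP}^*=\mathsf{RE}$ \cite{JNVWY}.

One natural subcase remains unsettled: exactly two commuting terms. This is the density $|e^{\Tr(AUBU^*)}|$ for normal matrices $A,B$. Section \ref{sec:overview} explains why our reduction does not reach it. We also do not know whether Theorem \ref{thm:comm}(a) holds with polynomially bounded entries.

Section \ref{sec:overview} outlines the arguments. The proofs of Theorems \ref{thm:comm}, \ref{thm:dich} and \ref{thm:uncomp} are in Sections \ref{sec:comm}, \ref{sec:dich} and \ref{sec:uncomp}, respectively.

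\section{Tensor representations, samplers, and maxima}\label{sec:prelim}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. For each partition $\lambda$ of $d$, fix a Young symmetrizer and let $S_\lambda\subset(\C^n)^{\otimes d}$ be its image. The orthogonal projection $\Pi_\lambda$ onto $S_\lambda$ is a fixed rational combination of permutations of the tensor factors. If $\lambda\ne\lambda'$, then $S_\lambda\perp S_{\lambda'}$.

\begin{definition}[Tensor representations]
For partitions $\lambda,\lambda'$ of $d$, let $V_{\lambda\lambda'}$ be the space of operators $v=\Pi_\lambda v\,\Pi_{\lambda'}$ on $(\C^n)^{\otimes d}$ for which every contraction of an input factor with an output factor vanishes. Put
\[
R_{\lambda\lambda'}=\{v+v^*:v\in V_{\lambda\lambda'}\}.
\]
The group acts by conjugation by $U^{\otimes d}$, and $\langle Y,X\rangle=\Tr(YX)$. A \emph{tensor representation} is a direct sum of spaces $R_{\lambda\lambda'}$ over a finite list of pairs that does not depend on $n$.
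\end{definition}

\noindent
For $n\ge2d$ these spaces are irreducible, and every irreducible real representation of the projective unitary group is of this form \cite{GW}. Degree $d=0$ gives the trivial representation. Degree $d=1$ gives the adjoint representation on traceless Hermitian matrices.

\begin{definition}[Weak sampler]
A \emph{weak sampler} is a randomized polynomial-time algorithm that takes $X$, $Y$ and an integer $K$ in unary. It outputs a rational point which, under some coupling, is within Frobenius distance $1/K$ of an exact sample with probability at least $3/4$.
\end{definition}

\noindent
A sampler with total variation error $1/4$ gives a weak sampler after rounding. For \eqref{eq:H}, a sample is the tuple $(U\Lambda_lU^*)_l$.

\begin{lemma}[Integral versus maximum]\label{lem:max}
Let $H:\U(n)\to\mathbb{R}$ be $L$-Lipschitz in operator norm, with maximum $M$. For $0<\eps\le1$ put $\Delta=L\eps+2n^2\log(3/\eps)$. Then $M-\Delta\le\log Z\le M$, and the event $\{H\le M-t\}$ has probability at most $e^{\Delta-t}$ under $e^Hd\mu/Z$.
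\end{lemma}

\begin{proof}
The group lies in the unit ball of a real normed space of dimension $2n^2$. It therefore has an $\eps$-net of size at most $(3/\eps)^{2n^2}$. By invariance, every $\eps$-ball has measure at least $(\eps/3)^{2n^2}$. Integrating over the ball around a maximizer gives the lower bound on $Z$, and the tail bound follows.
\end{proof}

\begin{corollary}\label{cor:max}
Fix a tensor representation. Suppose that it is $\mathsf{NP}$-hard to approximate $\max H$ to some inverse polynomial accuracy when $X,Y$ have polynomially bounded integer entries. Then the conclusion of Theorem \ref{thm:dich}(2) holds.
\end{corollary}

\begin{proof}
A summand of degree $d$ contributes at most $2d\|X\|_F\|Y\|_F$ to the Lipschitz constant $L$, so we may take $L\ge1$ polynomially bounded. Replace $Y$ by $TY$ for a large polynomial $T$, and take $\eps=1/(TL)$. Then $\Delta=O(n^2\log n)$. Hence an approximation of $\log Z$ within $n^c$ determines $\max H$ to the required accuracy. With probability at least $2/3$, so does $\langle Y,\tilde X\rangle$ for a weak sample $\tilde X$. Finally, $\mathsf{NP}\subseteq\mathsf{BPP}$ implies $\mathsf{NP}=\mathsf{RP}$.
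\end{proof}

\section{Technical overview}\label{sec:overview}

\subsection{Entropy selects among the optimal matchings}
Let $H(U)=T\sum c_{ij}|U_{ij}|^2$, where $c$ is the biadjacency matrix of a bipartite graph $G$ with a perfect matching. The maximizers are the unitary matrices supported on $G$. Every perfect matching gives an $n$-dimensional torus of maximizers, and these tori all have the same energy.

Now suppose that two edges of a matching are opposite sides of a $4$-cycle. The corresponding $2\times2$ block can then be any element of $\U(2)$, at no cost in energy. This adds two dimensions to the set of maximizers, and multiplies its weight in the integral by about $T$. So the integral favors matchings with as many such squares as possible. The permanent has no such preference. Maximizing the number of squares can encode three-dimensional matching.

\paragraph{Reducing the number of terms.}
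For points $a_i,b_j\in\Z^3$, the matrix $\langle a_i,b_j\rangle$ has rank at most three. Up to row and column constants it equals $-\frac12\|a_i-b_j\|^2$. Three diagonal terms therefore realize any balanced induced subgraph of the cubic lattice, and our graphs embed in that lattice.

\paragraph{The obstacle for two terms.}
With two terms the same construction gives planar graphs. Maximizing the number of disjoint alternating faces of a plane bipartite graph is the Clar problem, which is solvable by linear programming \cite{AA}.

\subsection{Non-commuting terms and higher tensors}
A large term $\Tr(DUDU^*)$ forces $U$ to be nearly block diagonal. This penalty is the one used in \cite{NOT} for the orthogonal group. A second term then expresses any linear function of the quantities $\Tr(W_iW_j^*)$, where the $W_i$ are the blocks. Our estimate is uniform in the block size. Blocks of size one encode $3$-coloring, and blocks of unbounded size encode strategies for nonlocal games. The link between second moments of unitaries and the Connes embedding problem goes back to Kirchberg; see \cite{DJ}.

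For a summand of degree at least two, we use the orbit of a single extremal tensor. Its maximum is a known multiple of the norm of a $3$-tensor. That norm encodes the clique number through the Motzkin--Straus theorem, as in \cite{Gur,HL}.

\section{The reduction of Theorem \ref{thm:comm}}\label{sec:comm}

An instance of three-dimensional matching consists of three disjoint sets of size $q$ and $p$ triples, each with one element from every set. We assume that every element lies in one, two or three triples, so $q\le p\le3q$. It is $\mathsf{NP}$-hard to decide whether there are $q$ disjoint triples \cite{GJ}. Moreover, for some $\delta>0$, it is $\mathsf{NP}$-hard to distinguish this case from the case where every family of disjoint triples has size at most $(1-\delta)q$ \cite{Pet}. Throughout, $q$ is larger than a suitable constant.

\subsection{Step 1: Construct the graph}

Duplicate the third set, so that each triple has four elements. Create a vertex for each of the $4q$ elements. Color those from the first two sets black and the others white. For each triple, create a properly colored $4$-cycle, called a \emph{square}. Join its four corners to its four elements, each corner to an element of the opposite color, by disjoint paths of odd length at least $5$. These paths are the \emph{wires}.

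The resulting bipartite graph $G$ has maximum degree $3$ and the same number $n$ of black and white vertices. Every cycle other than a square contains two wires, so it has length at least $10$. Index rows by the black vertices and columns by the white ones, and put
\[
\Phi(U)=\sum_{ij\notin E(G)}|U_{ij}|^2 .
\]

\begin{definition}[Tilings]
A \emph{tiling} $\tau$ is a partition of the vertices into edges and squares, such that no square contains two tiles. Let $k(\tau)$ be the number of square tiles. Let $\cU_\tau$ be the set of unitary matrices with one block for each tile and zeros elsewhere. It is a permuted copy of $\U(1)^{n-2k(\tau)}\times\U(2)^{k(\tau)}$.
\end{definition}

\noindent
Partition the edges of $G$ into \emph{cells}: the four edges of a square form one cell, and each other edge is a cell by itself. A tiling is determined by the cell containing each vertex's tile. Hence there are at most $9^n$ tilings.

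The tiles along a wire alternate. Since the wire has odd length, either both of its end edges are tiles or neither is. In the first case call the wire \emph{active}. Put $k^*=p-q$.

\begin{lemma}[Tilings and matchings]\label{lem:tile}
If there are $q$ disjoint triples, then some tiling has $k(\tau)=k^*$. Conversely, if $k(\tau)=k^*-t$, then $t\ge0$, and the triples whose four wires are active are disjoint and number at least $q-3t$.
\end{lemma}

\begin{proof}
For the first claim, activate exactly the wires of the $q$ triples, and use the other squares as tiles.

For the second, each element has exactly one active wire. So there are $4q$ active wires, and triples with four active wires are disjoint. A square with an active wire is not a tile, so at most $q+t$ squares have one. This forces $t\ge0$. If $f$ squares have four active wires, then $4q\le4f+3(q+t-f)$, which gives $f\ge q-3t$.
\end{proof}

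\subsection{Step 2: Locate the matrices of low energy}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $U\in\U(n)$ and $\Phi(U)\le\eps^2\le1/100$, then $\|U-W\|_F\le14\sqrt n\,\eps$ for some tiling $\tau$ and some $W\in\cU_\tau$.
\end{lemma}

\begin{proof}
Let $ij$ and $ij'$ be edges in different cells. Then $i$ is the only common neighbor of $j$ and $j'$. For each $h\ne i$, at least one of $hj,hj'$ is therefore a non-edge. Orthogonality of the columns and the Cauchy--Schwarz inequality give
\[
|U_{ij}U_{ij'}|=\Big|\sum_{h\ne i}U_{hj}\overline{U_{hj'}}\Big|\le2\eps .
\]
The same bound holds for two edges in different cells that share a column.

Every vertex has an incident edge whose entry has modulus at least $1/2$. Say that the vertex \emph{chooses} the cell of this edge. Its incident edges outside that cell have entries of modulus at most $4\eps$.

For a cell $c$, let $U_c$ be the submatrix on the rows and columns that choose $c$. Consider one of these rows. Each of its entries outside $U_c$ is a non-edge, or an edge with an endpoint that did not choose the cell of that edge. So the row has squared norm at most $\eps^2+3(4\eps)^2=49\eps^2$ outside $U_c$. The same holds for columns.

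Suppose that $U_c$ has $u$ rows and $u'$ columns, so that $u,u'\le2$. Since $98\eps^2<1$, the number $\|U_c\|_F^2$ lies in both $(u-1,u]$ and $(u'-1,u']$. Thus $u=u'$, and the vertices choosing $c$ form the empty set, an edge or a square. This defines a tiling $\tau$.

The matrix $U'$ formed by the blocks $U_c$ satisfies $\|U-U'\|_F\le7\sqrt n\,\eps$. Let $W\in\cU_\tau$ be obtained by taking a unitary polar factor of each block. It is a closest unitary matrix to $U'$, so $\|U'-W\|_F\le\|U'-U\|_F$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Step 3: Compute the weight of a tiling}

For a tiling $\tau$, let $\mathfrak n_\tau$ be the space of skew-Hermitian matrices, indexed by white vertices, whose diagonal block for each tile vanishes. Its real dimension is $D_\tau=n^2-n-2k(\tau)$. Put $\rho=n^{-3}$ and
\[
\Omega_\tau=\{We^K:W\in\cU_\tau,\ K\in\mathfrak n_\tau,\ \|K\|_F\le\rho\},\qquad
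Z_0(T)=\frac{\prod_{j<n}j!}{(2T)^{n(n-1)/2}} .
\]

\begin{proposition}[Weights of tilings]\label{prop:weight}
Let $T\ge n^{10}$. For every tiling $\tau$,
\begin{equation}\label{eq:lower}
\int_{\Omega_\tau}e^{-T\Phi}d\mu\ \ge\ \tfrac12\,Z_0(T)\,(2T)^{k(\tau)} .
\end{equation}
For real $k\ge-n$, let $B_k$ be the complement of the union of the sets $\Omega_\tau$ with $k(\tau)>k$. Then
\begin{equation}\label{eq:upper}
\int_{B_k}e^{-T\Phi}d\mu\ \le\ 2^{8n}\,Z_0(T)\,(2T)^{k}.
\end{equation}
\end{proposition}

\begin{proof}
We use the Riemannian metric induced by $\|\cdot\|_F$. In this metric $\vol\U(n)=(2\pi)^{n(n+1)/2}/\prod_{j<n}j!$, so $\vol\cU_\tau=(2\pi)^{n+k(\tau)}$. Consequently
\begin{equation}\label{eq:gauss}
\frac{\vol\cU_\tau}{\vol\U(n)}\int_{\mathfrak n_\tau}e^{-T\|K\|_F^2}dK
=\frac{\vol\cU_\tau}{\vol\U(n)}\Big(\frac\pi T\Big)^{D_\tau/2}=Z_0(T)(2T)^{k(\tau)}.
\end{equation}

\emph{The chart.} After left translation, the differential of $(W,K)\mapsto We^K$ is
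\[
(A,\dot K)\mapsto e^{-K}Ae^K+\frac{1-e^{-\ad K}}{\ad K}\dot K ,
\]
where $A$ is block diagonal and hence orthogonal to $\mathfrak n_\tau$. This map is within $O(\rho)$ of the identity in operator norm. The Jacobian is therefore $1+O(n^2\rho)=1+O(1/n)$.

The chart is also injective. Indeed, $We^K=W'e^{K'}$ implies $e^K=e^Ae^{K'}$ for a block diagonal $A$ with $\|A\|_F=O(\rho)$. On a ball of radius $O(\rho)$, the map $A+K'\mapsto e^Ae^{K'}$ has derivative within $O(\rho)$ of the inclusion, so it is injective there. Thus $A=0$ and $K'=K$.

\emph{The quadratic form.} Let $Q_W(K)=\Phi(WK)$. The diagonal blocks of $WK$ vanish, so
\[
Q_W(K)=\|K\|_F^2-\sum_{ij}|(WK)_{ij}|^2 ,
\]
where the sum is over the edges of $G$ that join different tiles.

Two tiles are joined by at most one edge. Otherwise their union, which has at most $8$ vertices, would contain a cycle meeting both. That cycle would be a square split into two edge tiles, which is excluded. The two off-diagonal blocks of $WK$ belonging to a pair of tiles have the same norm, and only one of them can contain an edge. Hence
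\[
\tfrac12\|K\|_F^2\le Q_W(K)\le\|K\|_F^2 .
\]
There are at most $3n$ edges, so $\|K\|_F^2-Q_W$ has real rank at most $6n$. It follows that $\det Q_W\ge2^{-6n}$.

Since $\|e^K-I-K\|_F\le\|K\|_F^2$, we have $\Phi(We^K)=(1+O(\rho))\,Q_W(K)$. The factor $1+O(\rho)$ changes a Gaussian integral in at most $n^2$ dimensions by a factor $1+O(1/n)$. By Markov's inequality, restricting the integral in \eqref{eq:gauss} to $\|K\|_F\le\rho$ loses a fraction $O(n^2/(T\rho^2))=O(n^{-2})$. Together with \eqref{eq:gauss}, these estimates give \eqref{eq:lower} and
\begin{equation}\label{eq:one}
\int_{\Omega_\tau}e^{-T\Phi}d\mu\le2\cdot8^n\,Z_0(T)(2T)^{k(\tau)} .
\end{equation}

\emph{The remainder.} Put $\eps=\rho/(30\sqrt n)$. If $\Phi(U)\le\eps^2$, then by Lemma \ref{lem:rigid} the geodesic distance from $U$ to some $\cU_\tau$ is at most $\frac\pi2\cdot14\sqrt n\,\eps\le\rho$. A shortest geodesic meets $\cU_\tau$ orthogonally, so $U\in\Omega_\tau$. Outside all the sets $\Omega_\tau$, the integrand is thus at most
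\[
e^{-T\eps^2}=e^{-T/(900n^7)}\le(2T)^{-n^2}\le Z_0(T)(2T)^{-n}.
\]
Adding \eqref{eq:one} over the at most $9^n$ tilings with $k(\tau)\le k$ proves \eqref{eq:upper}.
\end{proof}

\subsection{Step 4: Embed the graph in the cubic lattice}

\begin{lemma}[Embedding]\label{lem:embed}
For a suitable choice of wire lengths, $G$ is an induced subgraph of $\Z^3$ with coordinates of size $O(p)$, whose black vertices are those with even coordinate sum. The embedding can be found in polynomial time.
\end{lemma}

\begin{proof}
We first draw gadgets in the plane $y=0$, using coordinates $(x,z)$. Arrows denote straight lattice paths. A square has corners $(3,-3)$, $(4,-3)$, $(4,-4)$, $(3,-4)$ and four arms
\begin{align*}
&(3,-3)\to(3,0), &&(4,-3)\to(6,-3)\to(6,0),\\
&(3,-4)\to(1,-4)\to(1,0), &&(4,-4)\to(4,-6)\to(8,-6)\to(8,0).
\end{align*}
An element is the vertex $(2,-2)$, together with as many of the arms
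\[
(2,-2)\to(2,0),\qquad(2,-2)\to(0,-2)\to(0,0),\qquad(2,-2)\to(4,-2)\to(4,0)
\]
as it has wires. Both gadgets are induced subgraphs. Translate the $j$th gadget by $12j$ in the $x$ direction, and by one further unit if it is a white element. The arms now end at points $(x,0,0)$ whose $x$-coordinates differ pairwise by at least $2$.

Number the wires $w=1,\dots,4p$. If wire $w$ must join the arms ending at $x$ and $x'$, complete it by
\[
(x,0,0)\to(x,0,2w)\to(x,2,2w)\to(x',2,2w)\to(x',0,2w)\to(x',0,0).
\]
Distinct vertical parts are at distance at least $2$, as are the horizontal parts of distinct wires. A horizontal part has $y\le1$ only at its own two $x$-coordinates. Hence no extra adjacencies arise. Each wire has odd length because its ends have opposite colors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}

\paragraph{Part (a).}
Let $a_i$ and $b_j$ be the black and white points of the embedding. Put $s_{ij}=\frac12(\|a_i-b_j\|^2-1)$. These numbers vanish on edges, and lie in $[1,S]$ on non-edges, where $S=O(n^2)$. For $l=1,2,3$ take
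\[
Y_l=T\diag(a_{1l},\dots,a_{nl}),\qquad\Lambda_l=\diag(b_{1l},\dots,b_{nl}),\qquad T=2^{n^{c+3}},
\]
where we may assume that $c$ is a positive integer. The matrix $(|U_{ij}|^2)$ is doubly stochastic, so
\[
H(U)=T\sum_{i,j}\langle a_i,b_j\rangle|U_{ij}|^2=TC_0-T\,\Psi(U),\qquad\Psi(U)=\sum_{i,j}s_{ij}|U_{ij}|^2,
\]
with $C_0=\frac12(\sum\|a_i\|^2+\sum\|b_j\|^2-n)$. Note that $\Phi\le\Psi\le S\Phi$.

Put $\Theta=Z_0(T)(2T)^{k^*}$. If there are $q$ disjoint triples, then Lemma \ref{lem:tile} and \eqref{eq:lower}, applied with $ST$ in place of $T$, give
\[
\int e^{-T\Psi}d\mu\ge\tfrac12S^{-n^2}\Theta .
\]
In all cases, \eqref{eq:upper} gives
\[
\int_{B_{k^*-1}}e^{-T\Psi}d\mu\le2^{8n}\Theta/(2T).
\]
If there are no $q$ disjoint triples, then $B_{k^*-1}=\U(n)$. The logarithms of the two bounds differ by $\log T-O(n^2\log n)>3n^c$. Since $TC_0+\log\Theta$ can be computed to constant accuracy in polynomial time, approximating $\log Z$ within $n^c$ is $\mathsf{NP}$-hard.

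Now suppose that there are $q$ disjoint triples. The same bounds show that, with probability $1-o(1)$, an exact sample $U$ lies in some $\Omega_\tau$ with $k(\tau)=k^*$. Each wire has a black interior vertex $i$. Let $ij$ be its tile. Then
\[
\big((U\Lambda_lU^*)_{ii}\big)_{l=1,2,3}=\sum_h|U_{ih}|^2b_h
\]
is within $O(n\rho^2)$ of $b_j$. A weak sample therefore reveals which wires are active. By Lemma \ref{lem:tile}, this yields $q$ disjoint triples, which can be verified. Hence $\mathsf{NP}=\mathsf{RP}$.

\paragraph{Part (b).}
Give every wire length $5$, so that $n=10p+2q\le32q$. Let $(c_{ij})$ be the biadjacency matrix of $G$ and $T=n^{10}$. Then $H=Tn-T\Phi$. This has the form \eqref{eq:H} with $\Lambda_j=e_je_j^*$ and $Y_j=T\diag(c_{1j},\dots,c_{nj})$, so a sample displays the numbers $|U_{ij}|^2$.

Put $k=k^*-\delta q/3$ and $\Theta=Z_0(T)(2T)^{k^*}$. If there are $q$ disjoint triples, then $\int e^{-T\Phi}d\mu\ge\Theta/2$. In all cases,
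\[
\int_{B_k}e^{-T\Phi}d\mu\le2^{8n}(2T)^{-\delta q/3}\,\Theta\le n^{-\delta n/20}\,\Theta .
\]
By Lemma \ref{lem:tile}, a tiling with $k(\tau)>k$ yields more than $(1-\delta)q$ disjoint triples. So $B_k=\U(n)$ for a negative instance, which proves the claim about $\log Z$ with $c_0=\delta/50$. For a positive instance, a weak sample reveals such a family of triples with probability at least $3/4-o(1)$. \qed

\section{Proof of Theorem \ref{thm:dich}}\label{sec:dich}

Trivial summands only add a constant to $H$, so part (1) follows from Theorem \ref{thm:LMV}. In case (2), $V$ contains two copies of the adjoint representation or a summand of degree $d\ge2$. We set all other components of $X$ and $Y$ to zero. By Corollary \ref{cor:max}, it suffices to show that $\max H$ is hard to approximate.

\subsection{Two copies of the adjoint representation}

For a Hermitian $s\times s$ matrix $Q$, define
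\[
\omega_m(Q)=\max_{W_1,\dots,W_s\in\U(m)}\ \frac1m\sum_{i,j}Q_{ij}\Tr(W_iW_j^*).
\]
Let $D=\diag(1,\dots,s)$, let $J$ be the $s\times s$ all-ones matrix, and write $\widehat A=A\otimes I_m$. For $R>0$ and $U\in\U(sm)$, put
\begin{equation}\label{eq:Hm}
H_m(U)=R\,\Tr(\widehat DU\widehat DU^*)+\Tr(\widehat{Q^\top}U\widehat JU^*).
\end{equation}

\begin{lemma}[Penalty, uniformly in the block size]\label{lem:penalty}
For every $m$,
\[
0\le\frac1m\max_UH_m(U)-R\Tr D^2-\omega_m(Q)\le\frac{8s^2\|Q\|_F^2}{R}.
\]
\end{lemma}

\begin{proof}
For $W=W_1\oplus\dots\oplus W_s$ we have $H_m(W)=Rm\Tr D^2+\sum Q_{ij}\Tr(W_iW_j^*)$. This gives the lower bound.

For general $U$, let $U'$ be its block diagonal part and $\eta=\|U-U'\|_F$. Then
\[
\Tr(\widehat DU\widehat DU^*)=m\Tr D^2-\tfrac12\|\widehat DU-U\widehat D\|_F^2\le m\Tr D^2-\tfrac12\eta^2 .
\]
A block diagonal polar factor $W$ of $U'$ satisfies $\|U-W\|_F\le2\eta$. Since $\|J\|=s$, replacing $U$ by $W$ changes the second term of \eqref{eq:Hm} by at most $4s\sqrt m\,\|Q\|_F\,\eta$. Maximizing $4s\sqrt m\,\|Q\|_F\,\eta-R\eta^2/2$ over $\eta$ gives the upper bound.
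\end{proof}

\noindent
We apply the lemma with $m=1$. Let $\Gamma$ be a connected graph on $v$ vertices. Assign a unit complex number to each vertex and each edge, and let
\[
\mathcal E(z)=\sum_{e=\{a,b\}}|z_a+z_b+z_e|^2 .
\]
If $\Gamma$ is $3$-colorable, cube roots of unity give $\mathcal E=0$.

Conversely, suppose that $\mathcal E(z)\le\eta^2$ with $\eta=1/(10v)$. On every edge, $|z_a+z_b|$ is within $\eta$ of $1$, so the angle between $z_a$ and $z_b$ is within $2\eta$ of $2\pi/3$. Rotate so that one vertex has value $1$. By connectivity, each $z_a$ is then within angle $1/5$ of a cube root of unity. These nearest roots form a proper $3$-coloring.

Now $-\min\mathcal E=\omega_1(Q)$ for an explicit integer matrix $Q$. So $\omega_1$ is $\mathsf{NP}$-hard to approximate within $1/(300v^2)$. Lemma \ref{lem:penalty}, with a polynomially large $R$, transfers this to $\max H_1$. Finally, replace each of the four matrices $A$ by $sA-(\Tr A)I$. This makes them traceless and changes $H_1$ by a known affine map. \qed

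\subsection{A summand of degree at least two}

Let $R_{\lambda\lambda'}$ be a summand of degree $d\ge2$. Let $\Gamma$ be a graph with $v$ vertices, at least $d$ edges, and clique number $\kappa$. For an edge $e=\{a,b\}$, put $M_e=E_{ab}+E_{ba}$, and let $M(c)=\sum_ec_eM_e$. Then
\begin{equation}\label{eq:MS}
\sigma:=\max_{\|c\|=1}\|M(c)\|=\sqrt{2(1-1/\kappa)} .
\end{equation}
Indeed, $\sigma^2$ is the maximum of $\sum_{\{a,b\}}|x_ay_b+x_by_a|^2$ over complex unit vectors $x,y$. Each term is at most $4\pi_a\pi_b$, where $\pi_a=(|x_a|^2+|y_a|^2)/2$, with equality when $x=y$. The Motzkin--Straus theorem \cite{MS} says that the maximum of $\sum_{\{a,b\}}\pi_a\pi_b$ over probability vectors is $(1-1/\kappa)/2$. Thus it is $\mathsf{NP}$-hard to approximate $\sigma$ within a small multiple of $v^{-2}$.

\paragraph{The orbit.}
Let $\xi\in S_\lambda$ be an integer highest weight vector. It involves only the first $d$ coordinates. Let $\zeta\in S_{\lambda'}$ be an integer highest weight vector with its indices shifted by $d$. Their supports are disjoint, so all contractions of $\xi\zeta^*$ vanish. Hence
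\[
X=\xi\zeta^*+\zeta\xi^*\in R_{\lambda\lambda'} .
\]
For a subspace $E$ of dimension at least $d$, let $\mathcal C_\lambda(E)$ be the set of multiples of the vectors $g^{\otimes d}\xi$, where $g:\C^d\to E$ is an isometry. Upper triangular matrices act on $\xi$ by scalars. By the QR decomposition, $g^{\otimes d}\xi\in\mathcal C_\lambda(E)$ for every linear map $g:\C^d\to E$. In particular, the projection $w_E$ of $w\in\mathcal C_\lambda(\C^n)$ onto $E^{\otimes d}$ lies in $\mathcal C_\lambda(E)$.

\paragraph{Two constants.}
Split $\C^n=E\oplus F$ into coordinate subspaces
\[
E=\C^{d-2}\oplus A\oplus B,\qquad F=\C^{d-1}\oplus C .
\]
Here $A$ and $B$ are copies of $\C^v\otimes\C^d$, and $C$ has a basis $(h_e)$ indexed by the edges. Let $f$ and $f'$ be the tensor products of the basis vectors of the summands $\C^{d-2}$ and $\C^{d-1}$. For a tensor $w$, let $\alpha(w)\in A\otimes B$ be its component in $f\otimes A\otimes B$, viewed as a matrix. Let $\beta(w)\in C$ be its component in $f'\otimes C$. Define
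\[
\gamma=\max_{w\in\mathcal C_\lambda(E),\ \|w\|=1}\|\alpha(w)\|_*,\qquad
\gamma'=\max_{w\in\mathcal C_{\lambda'}(F),\ \|w\|=1}\|\beta(w)\| .
\]

Both constants are positive. The cone $\mathcal C_\lambda(E)$ spans $S_\lambda\cap E^{\otimes d}$. This space contains a nonzero vector that is multilinear in any $d$ given basis vectors, and permuting those basis vectors makes any prescribed coefficient nonzero. The same argument applies to $\gamma'$.

Neither constant depends on $\Gamma$. Each $w$ in these cones lies in $P^{\otimes d}$ for a subspace $P$ of dimension $d$. Using $\U(A)\times\U(B)$ or $\U(C)$, we can move the projections of $P$ into the first $d$ coordinates of $A$, $B$ and $C$. This also shows that $\alpha(w)$ has rank at most $d$, and that a grid search in bounded dimension computes $\gamma,\gamma'$ to inverse polynomial accuracy.

\paragraph{The field.}
Regard $M_e\otimes I_d$ as an element of $A\otimes B$, and put
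\[
\phi_e=\Pi_\lambda\big(f\otimes(M_e\otimes I_d)\big),\qquad
\psi_e=\Pi_{\lambda'}(f'\otimes h_e),\qquad
Y=\sum_e(\phi_e\psi_e^*+\psi_e\phi_e^*).
\]
Since $\phi_e\in E^{\otimes d}$ and $\psi_e\in F^{\otimes d}$, we have $Y\in R_{\lambda\lambda'}$. Its denominators depend only on $d$ and can be cleared. Write $\xi'=U^{\otimes d}\xi$ and $\zeta'=U^{\otimes d}\zeta$. Then
\[
H(U)=2\,\mathrm{Re}\big(\mathcal B(\xi',\zeta')+\mathcal B(\zeta',\xi')\big),\qquad
\mathcal B(w,w')=\sum_e\langle w,\phi_e\rangle\langle\psi_e,w'\rangle .
\]
For $w\in\mathcal C_\lambda(\C^n)$ and $w'\in\mathcal C_{\lambda'}(\C^n)$, duality of the nuclear and operator norms gives
\begin{equation}\label{eq:B}
|\mathcal B(w,w')|=\big|\langle\alpha(w),M(\beta(w'))\otimes I_d\rangle\big|
\le\gamma\gamma'\sigma\,\|w_E\|\,\|w'_F\| .
\end{equation}
If $\lambda\ne\lambda'$, then $\mathcal B(\zeta',\xi')=0$. If $\lambda=\lambda'$, then \eqref{eq:B} applies to both terms. In either case,
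\[
H(U)\le2\gamma\gamma'\sigma\big(\|\xi'_E\|\|\zeta'_F\|+\|\zeta'_E\|\|\xi'_F\|\big)
\le2\gamma\gamma'\sigma\,\|\xi\|\|\zeta\| ,
\]
because $E^{\otimes d}\perp F^{\otimes d}$.

This bound is attained. Let $c$ be optimal in \eqref{eq:MS}. Using $\U(C)$, choose $\zeta'\in\mathcal C_{\lambda'}(F)$ of norm $\|\zeta\|$ with $\beta(\zeta')=\gamma'\|\zeta\|c$. The top singular value of $M(c)\otimes I_d$ has multiplicity at least $d$. Using $\U(A)\times\U(B)$, we can therefore align a maximizer $\xi'\in\mathcal C_\lambda(E)$ of $\|\alpha\|_*$ with the top singular vectors. Since $E\perp F$, a single unitary produces both $\xi'$ and $\zeta'$, and $\mathcal B(\zeta',\xi')=0$.

So $\max H=2\gamma\gamma'\|\xi\|\|\zeta\|\,\sigma$, which is $\mathsf{NP}$-hard to approximate to inverse polynomial accuracy. \qed

\section{The large-$N$ free energy}\label{sec:uncomp}

A nonlocal game consists of a rational distribution $\pi$ on pairs of questions $(x,y)$, a set of $k$ answers, and a predicate $\mathsf D(x,y,a,b)\in\{0,1\}$. For $m\times m$ matrices $P_{xa}$, put
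\[
\mathrm{Win}(P)=\sum_{x,y,a,b}\pi(x,y)\,\mathsf D(x,y,a,b)\ \mathrm{Re}\,\tfrac1m\Tr(P_{xa}P_{yb}^*).
\]
We use $\mathsf{MIP}^*=\mathsf{RE}$ in its synchronous form; see also \cite{GH}.

\begin{theorem}[\cite{JNVWY}]\label{thm:MIP}
From a Turing machine one can compute a game with the following properties. If the machine halts, then in some dimension $m_0$ there are orthogonal projections $P_{xa}$ with $\sum_aP_{xa}=I$ and $\mathrm{Win}(P)=1$. If it does not halt, then the entangled value of the game is at most $1/2$.
\end{theorem}

\noindent
In the second case, $\mathrm{Win}(M)\le1/2$ for all positive semidefinite matrices $M_{xa}$ with $\sum_aM_{xa}\preceq I$. To see this, complete them to measurements and let the players use these and their transposes on a maximally entangled state.

\begin{lemma}[Games as second moments]\label{lem:game}
From a Turing machine one can compute a Hermitian matrix $Q$ over $\mathbb{Q}(i)$ with the following properties. If the machine halts, then $\liminf_m\omega_m(Q)\ge1$. Otherwise $\omega_m(Q)\le3/4$ for all $m$.
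\end{lemma}

\begin{proof}
Use unitaries $W_0$, $W_{xa}$ and $W'_{xa}$. Put $P_{xa}=(W_0-W_{xa})/2$ and $\|A\|_2^2=\frac1m\Tr AA^*$. Define
\[
\eta^2=\sum_{x,a}\|3W_0+4iW_{xa}-5W'_{xa}\|_2^2+\sum_x\Big\|\sum_aP_{xa}-W_0\Big\|_2^2 .
\]
The quantity $\mathrm{Win}(P)-16k^4\eta^2$ is a real linear function of the normalized traces $\frac1m\Tr(W_iW_j^*)$. This defines $Q$. Multiplying all the unitaries on the right by $W_0^*$, we may assume that $W_0=I$.

Given projective measurements $P_{xa}$, take $W_{xa}=I-2P_{xa}$ and $W'_{xa}=(3I+4iW_{xa})/5$. These are unitary, and $\eta=0$. If the machine halts, take a direct sum of copies of the perfect strategy, with a deterministic strategy on the remaining dimensions. This gives $\omega_m(Q)\ge1-m_0/m$.

Suppose that the machine does not halt, and take arbitrary unitaries. The matrix $A=3I+4iW_{xa}$ has norm at most $7$, and it is within $\eta$ of five times a unitary in $\|\cdot\|_2$. Hence $\|A^*A-25I\|_2\le12\eta$. Since $A^*A-25I=12i(W_{xa}-W_{xa}^*)$, we get $\|W_{xa}-W_{xa}^*\|_2\le\eta$.

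Put $M_{xa}=P_{xa}^*P_{xa}$. Because $W_{xa}$ is unitary, $M_{xa}=(P_{xa}+P_{xa}^*)/2$. So $\|M_{xa}-P_{xa}\|_2\le\eta/4$, and $\Sigma_x=\sum_aM_{xa}$ satisfies $\|\Sigma_x-I\|_2\le\eta$. Define $G_x=\max(\Sigma_x,1)^{-1/2}$ by functional calculus. Then $\|I-G_x\|_2\le\eta/2$.

The matrices $M'_{xa}=G_xM_{xa}G_x$ are positive semidefinite, their sum over $a$ is at most $I$, and $\|M'_{xa}-P_{xa}\|_2\le2\eta$. Both $M'_{xa}$ and $P_{xa}$ are contractions, so
\[
\mathrm{Win}(P)\le\mathrm{Win}(M')+4k^2\eta\le\tfrac12+4k^2\eta .
\]
Finally, $4k^2\eta-16k^4\eta^2\le1/4$.
\end{proof}

\paragraph{The proof of Theorem \ref{thm:uncomp}.}
Take $Q$ from Lemma \ref{lem:game}, and let $s$ be its size. Choose an integer $R\ge\max(1,160s^2\|Q\|_F^2)$ and put $C_1=R\Tr D^2$. By Lemma \ref{lem:penalty}, the number $h_m=\frac1m\max H_m$ satisfies $\liminf h_m\ge C_1+1$ if the machine halts. Otherwise $h_m\le C_1+4/5$ for all $m$.

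Let $Y_1=TRD$, $\Lambda_1=D$, $Y_2=TQ^\top$ and $\Lambda_2=J$, so that the exponent in $F_m$ is $NTH_m$. The function $H_m$ is $NL$-Lipschitz for any integer $L\ge2(R\|D\|_F^2+\|Q\|_F\|J\|_F)$. Lemma \ref{lem:max} with $\eps=1/(TL)$ gives
\[
\frac Tsh_m-1-2\log(3TL)\le F_m\le\frac Tsh_m .
\]
Choose an integer $T$ with $T/(5s)\ge4+2\log(3TL)$, and put $\theta=\frac Ts(C_1+4/5)$. If the machine halts, then $\liminf F_m\ge\theta+3$. Otherwise $\limsup F_m\le\theta$. An algorithm as in the theorem would therefore decide the halting problem. \qed

\end{document}
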